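\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Free convolution of type $B$: a proof without cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belinschi and Shlyakhtenko expressed free additive convolution of type $B$
through subordination functions, and identified it both with conditionally
free convolution and with the derivative of ordinary free convolution. We give
short proofs of these three results. The formula is read off from the
definition of type $B$ freeness, by expanding a resolvent in alternating words.
The same expansion computes the conditionally free convolution. The statement
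about derivatives reduces to two linear equations, and holds for paths which
are differentiable at a single point.
\end{abstract}

\maketitle

Free probability of type $B$ was constructed by Biane, Goodman and Nica
\cite{BGN}, starting from the non-crossing partitions attached to the
hyperoctahedral groups. A law in this theory is a pair $(\mu,\nu)$, and adding
free variables gives an operation
$(\mu_3,\nu_3)=(\mu_1,\nu_1)\boxplus_B(\mu_2,\nu_2)$ whose first coordinate is
Voiculescu's free convolution $\mu_1\boxplus\mu_2$. Belinschi and Shlyakhtenko
\cite{BS} found that the Cauchy transform of the second coordinate is
\begin{equation}\label{main}
g_{\nu_3}(z)=g_{\nu_1}(\omega_1(z))\,\omega_1'(z)
+g_{\nu_2}(\omega_2(z))\,\omega_2'(z),
\end{equation}
where $\omega_1,\omega_2$ are the subordination functions of
$\mu_1\boxplus\mu_2$. They drew two conclusions. A change of the second
coordinate turns $\boxplus_B$ into the conditionally free convolution
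$\boxplus_C$ of Bo\.zejko, Leinert and Speicher \cite{BLS}, and
differentiation along paths of probability measures turns $\boxplus$ into
$\boxplus_B$. This paper reproves the formula and both
conclusions.\footnote{In the numbering of the March 2009 version of \cite{BS},
these are Proposition 18 (with its extension, Theorem 24), Theorem 22 and
Theorem 26. They correspond to Theorem \ref{formula} (with Corollary
\ref{spaces}), Theorem \ref{cfree} and Theorem \ref{deriv} below.}

The earlier proofs of \eqref{main} known to us all pass through an auxiliary
theory. The one in \cite{BS} takes the additivity of type $B$ cumulants from
\cite{BGN}, writes the moment--cumulant equation over an algebra of triangular
$2\times2$ matrices, and solves for matrix-valued subordination functions. The
shortest route we know combines Mingo's relation $g=-r(G)G'$ \cite{Mingo} with
the additivity of the infinitesimal $r$-transform. Its last step is immediate,
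but the relation comes from the same matrix equation, and the additivity from
the theorem that mixed cumulants vanish \cite{BGN,FN}. Tseng \cite{Tseng}
obtains an operator-valued generalization from freeness with amalgamation over
triangular matrices. The comparison with $\boxplus_C$ in \cite{BS} needs a
further input, Belinschi's formula for that convolution \cite{Bel}.

We use no cumulants, partitions, linearizing transforms or amalgamation. By
definition, $g_{\nu_3}=\varphi(R\xi_1R)+\varphi(R\xi_2R)$, where $(a_j,\xi_j)$
are the summands and $R$ is the resolvent of $a_1+a_2$. We expand $R$ in
alternating words in two centered elements. The definition of type $B$ freeness
keeps only the terms in which the words on the two sides of $\xi_j$ are mirror
images. These form a geometric series, whose sum is the factor $\omega_j'$ in
\eqref{main}. Belinschi's formula follows from the same expansion. The only
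theorem of free probability used in the proofs is ordinary scalar
subordination, which is already needed to state \eqref{main}.

The expansion itself is not new. It is the device behind Haagerup's proof of
the additivity of the $R$-transform \cite{Haa} (see also
\cite[Section 2.5]{Tao}), and Lehner \cite{Leh} used it to compute spectra. An
equivalent factorization, written with subordination functions, appears in
\cite[Sections 3 and 4]{BBH}, together with Lehner's calculation of the
variance of a centered resolvent. The description of $\omega_j$ as a fixed
point is due to Belinschi and Bercovici \cite{BB}, and linearizing the
subordination equations is a familiar step in stability estimates such as those
of \cite{BES}. What we have not seen elsewhere is the use of the expansion to
obtain $\boxplus_B$ and $\boxplus_C$ directly from their definitions.

There are three sections. Section 1 fixes the definitions and the facts about
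Cauchy transforms that we need. Section 2 contains the expansion. In Section 3
we prove the formula, the correspondence with $\boxplus_C$, and the theorem on
derivatives, in this order.

\section{Notation and preliminaries}

Throughout, $\mathcal A$ is a unital complex algebra with a unital linear
functional $\tau$, and $\mathcal A_1,\mathcal A_2$ are unital subalgebras. An
element $b$ is \emph{centered} if $\tau(b)=0$. A product is \emph{alternating}
if its factors carry the indices $1$ and $2$ in turn. The subalgebras are
\emph{free} if $\tau$ vanishes on all nonempty alternating products of centered
elements.

\begin{definition}[\cite{BGN}]\label{defB}
Let $\mathcal V$ be an $\mathcal A$-bimodule with a linear functional
$\varphi$, and let $\mathcal V_j\subseteq\mathcal V$ be a subspace invariant
under both actions of $\mathcal A_j$. The pairs $(\mathcal A_1,\mathcal V_1)$
and $(\mathcal A_2,\mathcal V_2)$ are \emph{$B$-free} if
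$\mathcal A_1,\mathcal A_2$ are free and
\begin{equation}\label{Bfree}
\varphi(b_m\cdots b_1\,\eta\,c_1\cdots c_n)=
\begin{cases}
\tau(b_1c_1)\cdots\tau(b_nc_n)\,\varphi(\eta),& m=n,\\
0,& m\neq n,
\end{cases}
\end{equation}
for every alternating product in which $m,n\geq0$, the vector $\eta$ lies in
$\mathcal V_1$ or $\mathcal V_2$, and the $b_k,c_k$ are centered elements of
$\mathcal A_1$ or $\mathcal A_2$.
\end{definition}

The law $(\mu,\nu)$ of a variable $(a,\xi)\in\mathcal A\times\mathcal V$ has
the moments $\mu(x^n)=\tau(a^n)$ and
$\nu(x^n)=\sum_{k=1}^n\varphi(a^{k-1}\xi a^{n-k})$. In terms of formal series
in $1/z$,
\begin{equation}\label{law}
\begin{aligned}
G_\mu(z)&=\sum_{n\geq0}\mu(x^n)z^{-n-1}=\tau\big((z-a)^{-1}\big),\\
g_\nu(z)&=\sum_{n\geq1}\nu(x^n)z^{-n-1}
=\varphi\big((z-a)^{-1}\xi(z-a)^{-1}\big).
\end{aligned}
\end{equation}
If $(a_j,\xi_j)\in\mathcal A_j\times\mathcal V_j$ belong to $B$-free pairs and
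have laws $(\mu_j,\nu_j)$, then $(\mu_1,\nu_1)\boxplus_B(\mu_2,\nu_2)$ denotes
the law of $(a_1+a_2,\xi_1+\xi_2)$.

\begin{definition}[\cite{BLS}]\label{defC}
Let $\psi$ be a second unital linear functional on $\mathcal A$. The
subalgebras $\mathcal A_1,\mathcal A_2$ are \emph{conditionally free} if they
are free with respect to $\tau$ and
\begin{equation}\label{Cfree}
\psi(b_1\cdots b_n)=\psi(b_1)\cdots\psi(b_n)
\end{equation}
for every alternating product of $\tau$-centered elements.
\end{definition}

In this situation, if $a_j\in\mathcal A_j$ has compactly supported laws
$\mu_j,\rho_j$ under $\tau,\psi$, then
$(\mu_1,\rho_1)\boxplus_C(\mu_2,\rho_2)$ denotes the pair of laws of $a_1+a_2$.

We turn to the analytic objects. Let $\mathcal M$ be the set of Borel
probability measures on $\mathbb R$, and $\mathbb C^+$ the upper half-plane.
For a finite measure $m$ put $G_m(z)=\int(z-x)^{-1}\,dm(x)$. We use the
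classical description of these functions \cite[Chapter 3]{Akh}:
\begin{itemize}
\item[(N)] If $f$ is analytic on $\mathbb C^+$, $\Im f\leq0$, and
$iyf(iy)\to c\in[0,\infty)$ as $y\to+\infty$, then $f=G_m$ for a unique
positive measure $m$ of mass $c$. Conversely, for a finite positive measure
$m$, we have $\Im G_m\leq0$, and $zG_m(z)\to m(\mathbb R)$ as $z\to\infty$
nontangentially.
\end{itemize}
For $\mu\in\mathcal M$ put $F_\mu=1/G_\mu$ and $h_\mu(z)=F_\mu(z)-z$. Then
$h_\mu(z)=o(z)$ nontangentially. Also $\Im h_\mu\geq0$, since
$|G_\mu(z)|^2\leq-\Im G_\mu(z)/\Im z$ by the Cauchy--Schwarz inequality.

\begin{definition}\label{defM}
A second coordinate $\nu$ is identified with its Cauchy transform
$g_\nu(z)=\nu((z-x)^{-1})$, an analytic function on $\mathbb C^+$. We write
$\nu\in\mathcal M_0$ if $zg_\nu(z)\to0$ as $z\to\infty$
nontangentially.\footnote{In \cite{BS}, decay is required of $g_\nu$ and its
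derivatives along the imaginary axis. Our condition implies this by Cauchy's
estimates, and it holds for all the second coordinates in the four results
quoted above. The sign in the definition of $\mathcal M_d$ is that of
\cite[Remark 19]{BS}.} We call $\nu\in\mathcal M_0$ \emph{compactly supported}
if $g_\nu$ is given near infinity by a convergent series \eqref{law} with real
coefficients. We write $\nu\in\mathcal M_2$ if $g_\nu=-G_m'$ for a finite real
measure $m$, and $\nu\in\mathcal M_d$ if moreover $m\geq0$.
\end{definition}

The space $\mathcal M_0$ contains $\mathcal M_2$ and all finite real measures
of total mass zero. Convergence in $\mathcal M$ or $\mathcal M_0$ will mean
locally uniform convergence of Cauchy transforms on $\mathbb C^+$. In
$\mathcal M$ this is weak convergence.

The subordination theorem is due to Voiculescu \cite{Voi} and Biane \cite{Bia};
see also \cite[Theorem 4.1]{BB}.

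\begin{theorem}\label{subord}
Let $\mu_1,\mu_2\in\mathcal M$ and $F=F_{\mu_1\boxplus\mu_2}$. There are
analytic maps $\omega_1,\omega_2\colon\mathbb C^+\to\mathbb C^+$, with
$\omega_j(z)/z\to1$ as $z\to\infty$ nontangentially, such that
\begin{equation}\label{sub}
F=F_{\mu_1}(\omega_1)=F_{\mu_2}(\omega_2)=\omega_1+\omega_2-z.
\end{equation}
\end{theorem}

As here, we often omit the argument $z$. Equation \eqref{sub} gives
\begin{equation}\label{system}
\omega_1=z+h_{\mu_2}(\omega_2),\qquad \omega_2=z+h_{\mu_1}(\omega_1).
\end{equation}
For the rest of the paper we set $v_j=h_{\mu_j}'(\omega_j)$.

\begin{lemma}\label{fixed}
On $\mathbb C^+$ we have $|v_1v_2|<1$ and
\begin{equation}\label{omegaprime}
\omega_1'=\frac{1+v_2}{1-v_1v_2},\qquad \omega_2'=\frac{1+v_1}{1-v_1v_2}.
\end{equation}
Moreover, $\omega_1$ and $\omega_2$ depend continuously on $(\mu_1,\mu_2)$, for
locally uniform convergence.
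\end{lemma}

\begin{proof}
Fix $z$. The map $f(w)=z+h_{\mu_2}(z+h_{\mu_1}(w))$ fixes $\omega_1(z)$ and
sends $\mathbb C^+$ into $\{\Im w\geq\Im z\}$, so it is not an automorphism. By
the Schwarz lemma it has no other fixed point, and
$|v_1v_2|=|f'(\omega_1(z))|<1$. Differentiating \eqref{system} gives
$\omega_1'=1+v_2\omega_2'$ and $\omega_2'=1+v_1\omega_1'$, whence
\eqref{omegaprime}. If the measures converge, then the maps $f$ converge
locally uniformly, and their unique fixed points converge by Hurwitz's theorem.
This convergence is locally uniform in $z$, because the self-maps of
$\mathbb C^+$ form a normal family. The same applies to $\omega_2$.
\end{proof}

\section{The resolvent of a sum}

Let $a_j\in\mathcal A_j$ have compactly supported laws $\mu_j\in\mathcal M$
under $\tau$. Near infinity, $F$ and $F_{\mu_j}$ are convergent Laurent series
$z+O(1)$ with real coefficients. So is $\omega_j$, which is obtained by
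composing the inverse function of $F_{\mu_j}$ with $F$.

We calculate with formal Laurent series in $1/z$ whose coefficients lie in
$\mathcal A$ or $\mathcal V$, and apply functionals coefficient by coefficient.
The rules \eqref{Bfree} and \eqref{Cfree} are multilinear, so they remain valid
for such series. Put
\[
R=(z-a_1-a_2)^{-1},\qquad r_j=(\omega_j-a_j)^{-1},\qquad x_j=Fr_j-1.
\]
The series $r_j$ and $x_j$ have coefficients in $\mathcal A_j$, and $x_j$
contains only negative powers of $z$. Each coefficient of the following sums of
alternating words is therefore a finite sum:
\[
U_1=1+x_2+x_2x_1+x_2x_1x_2+\cdots,\qquad
U_2=1+x_1+x_1x_2+x_1x_2x_1+\cdots.
\]
Let $V_j$ be obtained from $U_j$ by reversing every word. The next lemma is the
form of the Haagerup--Lehner calculation that we need.

\begin{lemma}\label{words}
For $j=1,2$ we have $\tau(x_j)=0$, $\tau(x_j^2)=v_j$, and
\[
R=r_jU_j=V_jr_j,\qquad U_1+U_2=1+FR.
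\]
\end{lemma}

\begin{proof}
By \eqref{sub}, $\tau(1+x_j)=FG_{\mu_j}(\omega_j)=1$ and
$\tau((1+x_j)^2)=-F^2G_{\mu_j}'(\omega_j)=F_{\mu_j}'(\omega_j)=1+v_j$. This
gives the two moments.

Let $W$ be the sum of all alternating words in $x_1,x_2$, including the empty
word $1$. Sorting the words by their first or last letter, we get
\begin{equation}\label{sort}
W=(1+x_j)U_j=V_j(1+x_j),\qquad U_1+U_2=1+W.
\end{equation}
Since $1+x_j=Fr_j$, it follows that $(\omega_j-a_j)W=FU_j$. Add these two
equations and use $\omega_1+\omega_2=z+F$:
\[
(z+F-a_1-a_2)W=F(1+W).
\]
Thus $W=FR$, and \eqref{sort} becomes the assertion.
\end{proof}

\section{Computing free additive convolution of type $B$}

\subsection{The convolution formula}
We begin with compactly supported laws, for which $\boxplus_B$ is defined by
moments.

\begin{theorem}\label{formula}
Let $(a_1,\xi_1)$ and $(a_2,\xi_2)$ be $B$-free, with compactly supported laws
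$(\mu_j,\nu_j)\in\mathcal M\times\mathcal M_0$. Then the law $(\mu_3,\nu_3)$ of
their sum is a compactly supported element of $\mathcal M\times\mathcal M_0$,
with $\mu_3=\mu_1\boxplus\mu_2$, and \eqref{main} holds on $\mathbb C^+$.
\end{theorem}

\begin{proof}
As $a_1,a_2$ are free, $\mu_3=\mu_1\boxplus\mu_2$. By \eqref{law},
$g_{\nu_3}=\varphi(R\xi_1R)+\varphi(R\xi_2R)$. The series $\eta=r_1\xi_1r_1$
has coefficients in $\mathcal V_1$, and $\varphi(\eta)=g_{\nu_1}(\omega_1)$.
Lemma \ref{words} gives
\[
R\xi_1R=V_1\,\eta\,U_1=(1+x_2+x_1x_2+\cdots)\,\eta\,(1+x_2+x_2x_1+\cdots).
\]
Every term of this product has the form required in \eqref{Bfree}. Only pairs
of words of equal length contribute, so by \eqref{omegaprime}
\[
\varphi(R\xi_1R)=\varphi(\eta)\,(1+v_2+v_2v_1+v_2v_1v_2+\cdots)
=\varphi(\eta)\,\frac{1+v_2}{1-v_1v_2}=g_{\nu_1}(\omega_1)\,\omega_1'.
\]
Exchanging the indices and adding, we obtain \eqref{main} as an identity of
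formal series. Its right side is the expansion of a function analytic on
$\mathbb C^+$ and near infinity, with real coefficients and of order
$O(z^{-2})$. Hence $\nu_3$ is a compactly supported element of $\mathcal M_0$
with this Cauchy transform.
\end{proof}

The right side of \eqref{main} makes sense for all laws in
$\mathcal M\times\mathcal M_0$. It defines an element of $\mathcal M_0$,
because $\omega_j(z)/z\to1$ nontangentially, and hence $\omega_j'(z)\to1$ by
Cauchy's estimates. By Lemma \ref{fixed} it depends continuously on the two
laws, as does $F$. So \eqref{main} gives the only continuous extension of
$\boxplus_B$ to limits of compactly supported laws. These limits include every
$(\mu,\nu)$ in which $\nu$ belongs to $\mathcal M_2$ or is a finite real
measure of mass zero: in each measure involved, move the mass outside $[-n,n]$
to the origin. As in \cite{BS}, we keep the symbol $\boxplus_B$ for the
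operation given by $\mu_3=\mu_1\boxplus\mu_2$ and \eqref{main}. The following
argument with primitives is also taken from \cite{BS}.

\begin{corollary}\label{spaces}
The operation $\boxplus_B$ preserves $\mathcal M\times\mathcal M_d$ and
$\mathcal M\times\mathcal M_2$.
\end{corollary}

\begin{proof}
Let $g_{\nu_j}=-G_{m_j}'$ with $m_j\geq0$. By (N) there is a positive measure
$m_3$, of mass $m_1(\mathbb R)+m_2(\mathbb R)$, such that
\begin{equation}\label{m3}
G_{m_3}=G_{m_1}(\omega_1)+G_{m_2}(\omega_2).
\end{equation}
By the chain rule, \eqref{main} reads $g_{\nu_3}=-G_{m_3}'$. For real measures
$m_j$, treat the positive and negative parts separately.
\end{proof}

\subsection{The link with conditionally free convolution}
Applying $\psi$ to Lemma \ref{words} yields the formula of \cite{Bel}.

\begin{prop}\label{hformula}
If $(\mu_3,\rho_3)=(\mu_1,\rho_1)\boxplus_C(\mu_2,\rho_2)$ and the measures
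have compact support, then on $\mathbb C^+$
\begin{equation}\label{h}
h_{\rho_3}=h_{\rho_1}(\omega_1)+h_{\rho_2}(\omega_2).
\end{equation}
\end{prop}

\begin{proof}
Rule \eqref{Cfree} gives $\psi(x_jU_j)=\psi(x_j)\psi(U_j)$. Since
$r_j=(1+x_j)/F$, we have
\[
G_{\rho_3}=\psi(R)=\psi(r_jU_j)=\psi(r_j)\psi(U_j)
=G_{\rho_j}(\omega_j)\,\psi(U_j).
\]
Now apply $\psi$ to $U_1+U_2=1+FR$ and divide by $G_{\rho_3}$. The result is
$F_{\rho_1}(\omega_1)+F_{\rho_2}(\omega_2)=F_{\rho_3}+F$. Subtracting
$\omega_1+\omega_2=z+F$ gives \eqref{h} near infinity, and so on $\mathbb C^+$.
\end{proof}

For arbitrary probability measures, the right side of \eqref{h} has nonnegative
imaginary part and is $o(z)$ nontangentially. By (N) it equals $h_{\rho_3}$ for
a unique $\rho_3\in\mathcal M$, which depends continuously on the data by Lemma
\ref{fixed}. Thus \eqref{h} gives the unique continuous extension of
$\boxplus_C$ to $\mathcal M\times\mathcal M$. This is the conditionally free
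convolution of measures with unbounded support \cite{Bel,Wang}.

The change of coordinate rests on a classical fact
\cite[Proposition 2.2]{Maa}, whose proof we include.

\begin{lemma}\label{variance}
A measure $\rho\in\mathcal M$ has mean zero and finite variance if and only if
$h_\rho=-G_m$ for a finite positive measure $m$.
\end{lemma}

\begin{proof}
We have $h_\rho(z)G_\rho(z)=-\int x(z-x)^{-1}\,d\rho(x)$ and
$iyG_\rho(iy)\to1$. By (N), the second condition therefore says that
\[
Q(y)=-(iy)^2h_\rho(iy)G_\rho(iy)
=\int\frac{x^2y^2}{x^2+y^2}\,d\rho(x)+iy\int\frac{xy^2}{x^2+y^2}\,d\rho(x)
\]
has a limit in $[0,\infty)$ as $y\to+\infty$. If it does, the second moment is
finite by monotone convergence. The last integral then tends to the mean, which
must vanish. Conversely, if the mean is zero and the variance is finite, then
$Q(y)=\int iyx^2(iy-x)^{-1}\,d\rho(x)\to\int x^2\,d\rho(x)$ by dominated
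convergence.
\end{proof}

Consequently the relation $g_\sigma=h_\rho'$ is a bijection $\rho\mapsto\sigma$
from the probability measures of mean zero and finite variance onto
$\mathcal M_d$. Indeed, $G_m$ is the only primitive of $-g_\sigma$ vanishing at
$i\infty$, and by (N) the function $1/(z-G_m(z))$ is the Cauchy transform of a
probability measure for every finite $m\geq0$.

\begin{theorem}\label{cfree}
For $j=1,2$, let $\mu_j,\rho_j\in\mathcal M$, where $\rho_j$ has mean zero and
finite variance, and define $\sigma_j\in\mathcal M_d$ by
$g_{\sigma_j}=h_{\rho_j}'$. Put
\[
(\mu_3,\rho_3)=(\mu_1,\rho_1)\boxplus_C(\mu_2,\rho_2),\qquad
(\mu_3,\sigma_3)=(\mu_1,\sigma_1)\boxplus_B(\mu_2,\sigma_2).
\]
Then $\rho_3$ has mean zero and finite variance, and
$g_{\sigma_3}=h_{\rho_3}'$.
\end{theorem}

\begin{proof}
Write $h_{\rho_j}=-G_{m_j}$ for $j=1,2$. By \eqref{h} and \eqref{m3} we have
$h_{\rho_3}=-G_{m_3}$, so Lemma \ref{variance} gives the first claim. For the
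second, differentiate \eqref{h} and compare with \eqref{main}.
\end{proof}

\subsection{Derivatives along paths}
We call a path $\gamma\colon[0,1]\to\mathcal M$ \emph{differentiable at $t_0$},
with derivative $\dot\gamma(t_0)=\nu\in\mathcal M_0$, if
\[
\frac{G_{\gamma(t)}-G_{\gamma(t_0)}}{t-t_0}\longrightarrow g_\nu
\qquad(t\to t_0)
\]
locally uniformly on $\mathbb C^+$. At an endpoint the limit is one-sided. No
moments are assumed.

\begin{theorem}\label{deriv}
If $\gamma_1,\gamma_2\colon[0,1]\to\mathcal M$ are differentiable at $t_0$,
then so is $\gamma_3=\gamma_1\boxplus\gamma_2$, and
\[
(\gamma_1(t_0),\dot\gamma_1(t_0))\boxplus_B(\gamma_2(t_0),\dot\gamma_2(t_0))
=(\gamma_3(t_0),\dot\gamma_3(t_0)).
\]
\end{theorem}

\begin{proof}
Put $\mu_j=\gamma_j(t_0)$ and $\nu_j=\dot\gamma_j(t_0)$ for $j=1,2$, and
$s=t-t_0$. Let $F^t,\omega_j^t$ be the functions of Theorem \ref{subord} at
time $t$, and drop the superscript at $t_0$. All limits below are locally
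uniform on $\mathbb C^+$ as $s\to0$. The hypothesis gives
\[
h_{\gamma_j(t)}=h_{\mu_j}-sF_{\mu_j}^2g_{\nu_j}+o(s),
\]
and Lemma \ref{fixed} gives $\omega_j^t\to\omega_j$. In particular
$h_{\mu_j}(\omega_j^t)-h_{\mu_j}(\omega_j)=(v_j+o(1))(\omega_j^t-\omega_j)$.
Set $d_j=(\omega_j^t-\omega_j)/s$ and $c_j=-F^2g_{\nu_j}(\omega_j)$. Subtract
\eqref{system} at time $t_0$ from \eqref{system} at time $t$, and divide by
$s$:
\[
d_1=(v_2+o(1))\,d_2+c_2+o(1),\qquad d_2=(v_1+o(1))\,d_1+c_1+o(1).
\]
The determinant of this system tends to $1-v_1v_2$, which has no zeros. Solving
it, and using \eqref{sub} and \eqref{omegaprime}, we find
\[
\frac{F^t-F}{s}=d_1+d_2\longrightarrow
\frac{c_1(1+v_2)+c_2(1+v_1)}{1-v_1v_2}=c_1\omega_1'+c_2\omega_2'.
\]
After division by $-FF^t$, this says that the difference quotients of
$G_{\gamma_3(t)}=1/F^t$ converge to the right side of \eqref{main}.
\end{proof}

\begin{remark}
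Theorem \ref{deriv} contains \cite[Theorem 26]{BS}. There the distribution
functions $f_t$ of each path are assumed differentiable in norm, with a
derivative $\dot f_t$ of bounded variation that extends continuously to
$[0,1]$. By the mean value inequality, the values of this extension at $0$ and
$1$ are one-sided derivatives. Since
\[
G_{\gamma(t)}(z)=-\int\frac{f_t(x)}{(z-x)^2}\,dx
\qquad\text{and}\qquad
\int\frac{dx}{|z-x|^2}=\frac{\pi}{\Im z},
\]
uniform convergence of the difference quotients of $f_t$ already implies
differentiability in our sense. The derivative is the measure $d\dot f_t$,
which has mass zero because $\dot f_t$ vanishes at $\pm\infty$. The derivative
of $\gamma_1\boxplus\gamma_2$ is taken through Cauchy transforms in \cite{BS},
as it is here. The proof there differentiates $\omega_j^t$ with respect to $t$;
the argument above also shows that this derivative exists.
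\end{remark}

\end{document}
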